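\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,noend,noline]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\light}{\mathsf{Light}}
\newcommand{\heavy}{\mathsf{Heavy}}
\newcommand{\good}{\mathtt{Good}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tX}{\tilde X}
\newcommand{\hV}{\widehat V}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{\textbf{Online Allocation with Correlated Requests\\ from a Single Trace}}
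\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Resource Allocation, $n$ requests compete for $m$ resources of budget $B$ each, and every request is served on arrival. When the requests are independent, one historical trace is known to suffice for a $(1-\eps)$-approximation with large budgets, however much the distributions vary over time. We ask whether independence is needed.

\smallskip
We show that it is not. If the requests follow an unknown, time-inhomogeneous, hidden Markov chain with mixing time $\tau$, then one trace yields a $(1-\eps)$-fraction of the realized hindsight optimum with probability $1-\delta$, once $B=\Omega(\tau\eps^{-5}\log^3(m/\eps\delta))$. The bound does not involve the horizon, the number of states, or the range of values, and its linear dependence on $\tau$ is optimal. The same item-pricing algorithm handles unknown Markov random fields under Dobrushin's condition and requests driven by sparse latent factors. It is told nothing about the correlations. If a dependency graph of maximum degree less than $D$ is given, then $B=\Omega(D\eps^{-2}\log(m/\eps))$ suffices, which is tight up to the $\eps$ in the logarithm.

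\smallskip
Our main tool is a concentration inequality: in all three models, the average of an \emph{arbitrary} bounded statistic over sparse random subsamples of the trace obeys a multiplicative Chernoff bound.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Online Resource Allocation models online advertising, routing, network revenue management, and multi-unit combinatorial auctions. Each of $n$ arriving requests offers several options, and each option has a value and uses at most one unit of each of $m$ resources. The algorithm picks an option before seeing the next request, and may use at most $B$ units of any resource overall. We seek a $(1-\eps)$-fraction of the hindsight optimum.

This is impossible for adversarial requests. For i.i.d.\ or randomly ordered requests it is possible once $B$ is roughly $\eps^{-2}\log m$, and budgets of this order are necessary \cite{AWY14,DJSW19,KRTV18}. Actual demand departs from these models in two ways. It changes over time, so that it has to be learned from a past trace, and it is correlated, so that it comes in bursts. The two issues have been studied separately.

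\runin{(i) Independent requests, unknown distributions.}
Here request $t$ is drawn independently from its own distribution, of which the algorithm sees one sample. Ghuge, Singla, and Wang \cite{GSW25} gave a $(1-\eps)$-approximation for $B=\Omega(\eps^{-6}\log^4(nm/\eps))$. Faw, Singla, and Wang \cite{FSW26} reduced this to $\Omega(\eps^{-2}\log(m/\eps))$. Both analyses rely on the current request being independent of the data that determined its prices or its policy.

\runin{(ii) Correlated requests, known distribution.}
Allocation and prophet problems have been studied under Markovian arrivals \cite{Jiang23,LRT24}, Markov random fields \cite{CO21,LPS24,GGPS25}, and linear correlations \cite{ISW20}. The maximization results in these works assume access to the distribution. Gao, Gergatsouli, Patton, and Singla \cite{GGPS25} do obtain single-sample algorithms for covering problems on Markov random fields. They point out, however, that for maximization their reduction loses a factor exponential in the strength of the correlations.

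\medskip
One cannot combine the two lines by first fitting a model. A single trace of an inhomogeneous Markov chain shows each transition kernel exactly once. We are left with the following question.
\begin{quote}
\emph{Does one trace suffice for a $(1-\eps)$-approximation with polylogarithmic budgets when the requests are both non-stationary and correlated in an unknown way?}
\end{quote}

\subsection{Main Results}

The answer is yes for weakly dependent processes of each of the three kinds in (ii). The models are defined in Section~\ref{sec:model}.

\begin{Theorem}[Unknown correlations]\label{thm:main}
Let $\eps,\delta\in(0,1/2)$. There is a deterministic item-pricing algorithm that, given one sample trace, collects at least $(1-\eps)$ times the realized hindsight optimum with probability at least $1-\delta$, provided that
\[
B=\Omega\big(D\cdot\eps^{-5}\log^3(m/\eps\delta)\big).
\]
Here we may take:
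\begin{enumerate}
\item $D=\tau$ for a time-inhomogeneous hidden Markov chain with mixing time $\tau$;
\item $D=\kappa^2$ for a hidden random field with total influence $\kappa$, and in particular $D=(1-\alpha)^{-2}$ under Dobrushin's condition with coefficient $\alpha<1$;
\item $D=d$ when the requests are functions of independent latent factors, each of which affects at most $d$ requests.
\end{enumerate}
The algorithm knows neither $D$ nor which of the models applies.
\end{Theorem}

To our knowledge, this is the first $(1-\eps)$ guarantee from one trace for requests that are both non-stationary and correlated. Values are arbitrary, and requests may have any number of options. The sample trace may even be correlated with the online trace.

Theorem~\ref{thm:main} compares with the optimum of the realized trace. For random fields with an independent sample, a small modification also gives the usual prophet guarantee $\E[\alg]\ge(1-\eps)\E[\opt]$ (Theorem~\ref{thm:expectation}). For Markov chains no such guarantee is possible, even when the chain is known and $\tau=1$ (Theorem~\ref{thm:lb-markov}).

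Our second result gives a sharper bound when the algorithm is told which requests may be correlated.

\begin{Theorem}[Known dependency graph]\label{thm:graph}
Let $\eps\in(0,1/2)$. Given an independent sample trace and a dependency graph of maximum degree less than an integer $D$, there is an algorithm with $\E[\alg]\ge(1-\eps)\E[\opt]$, provided that $B=\Omega(D\cdot\eps^{-2}\log(m/\eps))$.
\end{Theorem}

Section~\ref{sec:lower} shows that $B=\Omega(D\eps^{-2}\log m)$ is necessary when $\tau$, $\kappa$, $d$, or the degree bound equals $D$, even for a known distribution. So Theorem~\ref{thm:graph} is tight up to the $\eps$ in the logarithm, and Theorem~\ref{thm:main} is tight in $\tau$ and $d$. We do not determine the optimal powers of $1/\eps$, $\log m$, or $\kappa$ in Theorem~\ref{thm:main}.

\subsection{Our Techniques}

For independent requests, \cite{FSW26} serve a request by substituting it for its sample in a run on the sample trace. With correlations, that substitution changes the law of the trace, so the run no longer certifies the resulting decision. We instead use the two building blocks of \cite{GSW25}: a consumption plan averaged from LP solutions on random parts of the sample, and exponential prices that follow the plan. Our work is to analyze both without independence.

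\runin{Subsample averages concentrate.}
Keep each sample request with probability $p$, solve the LP on the kept requests with budgets about $pB$, and record the consumption in some time interval. This statistic is not a sum of per-request terms, and one request may change it drastically. We show that its average over the subsample still concentrates. The reason is that conditioning the trace on an event of probability $e^{-\ell}$ is almost invisible to a subsample of rate $p\ll 1/(D\ell)$. For independent latent factors this is Shearer's inequality. For Markov chains and random fields we prove a version with Hellinger distance on one side and relative entropy on the other. This version has no dependence on $n$ or on the smallest probability of a state.

\runin{Substitution in the analysis only.}
Give request $t$ the average decision that the subsample LP makes at time $t$, \emph{conditioned} on the sample at time $t$ being this request. Conditioning redraws the rest of the sample trace consistently with the substituted request. The resulting policy therefore has exactly the expected value and consumption of the rescaled subsample solutions, under any correlations. The algorithm cannot compute this policy. Its role is to certify that the online trace has a near-optimal allocation that follows the plan.

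\runin{Pathwise tracking.}
We price each resource exponentially in a queue that measures overspending relative to the plan. These prices compete with every allocation that follows the plan on all time intervals, on \emph{every} input sequence. Hence correlation between the current request and the current prices does no harm.

\subsection{Further Related Work}

\noindent\textbf{Allocation from samples and plans.}
Regret bounds from one trace of independent requests appear in \cite{BKMSW23,FJW26,XSGYJ26}. Balseiro, Lu, and Mirrokni \cite{BLM23} allow ergodic inputs that approach a stationary law. Following a given spending plan against adversarial inputs is studied in \cite{SCMGK25,BLMSX26}. Our tracking lemma is a multiplicative guarantee of this kind, and it uses the standard device of virtual queues \cite{Neely10}.

\runin{Concentration under weak dependence.}
Deriving concentration from an entropy inequality by conditioning on the bad event is Marton's method, and our Markov chain argument is in the spirit of \cite{Marton96,Samson00}. The latent-factor case is essentially the read-$k$ tail bound of \cite{GLSS15}. For random fields we use spectral independence and the local-to-global method \cite{ALO20}. Exponential moment bounds for \emph{sums} under related hypotheses appear in \cite{KKS22,Ent26}, and uniform convergence under Dobrushin's condition is studied in \cite{Dob26}. That averaging over subsamples stabilizes any bounded algorithm was shown in \cite{SBW24}.

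\section{Model and Preliminaries}\label{sec:model}

All random requests and latent variables take finitely many values. No bound depends on how many. Logarithms are natural.

\begin{Definition}[Online Resource Allocation]
A request $\gamma$ is a finite set of options $(v,a)\in\mathbb{R}_{\ge0}\times[0,1]^m$ that contains the null option $(0,0)$. Requests $X_1,\dots,X_n$ arrive in order, and one option of each is chosen on arrival. The sum of the chosen vectors $a$ must be at most $B$ in every coordinate. The sum of the chosen values is $\alg$.
\end{Definition}

Unequal budgets $B_j\ge B$ reduce to this case by multiplying coordinate $j$ by $B/B_j$. Let $w(\gamma)$ be the largest value in $\gamma$, and call an option attaining it \emph{best}. A fractional decision $x$ is a distribution over the options of a request, with mean value $v(x)$ and mean consumption $a(x)$. For a list $Y$ of requests, $\LP(Y,\beta)$ is the largest total value of fractional decisions that use at most $\beta$ of each resource. Scaling shows that $\LP(Y,c\beta)\ge c\,\LP(Y,\beta)$ for $c\in[0,1]$. Our benchmark is the random variable $\opt=\LP(X,B)$.

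\begin{Definition}[Single-trace model]
Before the online trace $X$ arrives, the algorithm sees a sample trace $\tX=(\tX_1,\dots,\tX_n)$. For each $t$, the requests $X_t$ and $\tX_t$ have the same unknown law.
\end{Definition}

Assumptions on correlations are imposed on each of the two traces separately. We assume that the traces are independent of each other only where we say so.

A \emph{pinning} of a random vector conditions some of its coordinates, possibly none, on values of positive probability. The other coordinates are \emph{free}. The vector $Z$ has \emph{total influence} at most $\kappa$, where $\kappa\ge1$, if under every pinning, for every free $u$ and any two possible values $z,z'$ of $Z_u$,
\[
\sum_{t}\TV\big(\mathrm{law}(Z_t\mid Z_u=z),\ \mathrm{law}(Z_t\mid Z_u=z')\big)\le\kappa .
\]
The sum includes $t=u$. The property is inherited by pinnings, and independent coordinates have $\kappa=1$. Averaging over $z'$ gives, for all functions $f_t$ with values in $[0,1]$,
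\begin{equation}\label{eq:shift}
\textstyle\E[\sum_t f_t(Z_t)\mid Z_u=z]\le\E[\sum_t f_t(Z_t)]+\kappa .
\end{equation}

\begin{Definition}[Correlation models]\label{def:models}
We consider three models for a trace $X$.
\begin{enumerate}
\item \emph{Hidden Markov chain:} $X_t=g_t(Z_t)$, where $Z$ is a Markov chain, possibly time-inhomogeneous. It has mixing time $\tau$ if, for every $t\le n-\tau$, any two rows of the kernel from time $t$ to time $t+\tau$ are within total variation distance $1/4$.
\item \emph{Hidden random field:} $X_t=g_t(Z_t)$, where $Z$ has total influence at most $\kappa$.
\item \emph{Latent factors:} $X_t=g_t(Z_{T_t})$, where $Z_1,\dots,Z_N$ are independent and each $i\in[N]$ lies in at most $d$ of the sets $T_t\subseteq[N]$, with $d\ge1$.
\end{enumerate}
A graph on $[n]$ is a \emph{dependency graph} for $X$ if the requests in each of its independent sets are mutually independent.
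\end{Definition}

The third model contains the linear correlations of \cite{ISW20} with column sparsity $d$. The second contains high-temperature Markov random fields, by the following classical comparison argument. Appendix~\ref{sec:missing} gives its proof.

\begin{Lemma}[Dobrushin's condition \cite{Dobrushin70}]\label{lem:dobrushin}
Suppose the law of $Z_t$ given the other coordinates is specified by a kernel $\nu_t(\cdot\mid z)$, defined for all configurations $z$, with $\TV(\nu_t(\cdot\mid z),\nu_t(\cdot\mid z'))\le\sum_{s\ne t}A_{ts}\one[z_s\ne z'_s]$ and $A_{ts}\ge0$. If $\sum_{t\neq s} A_{ts}\le\alpha<1$ for all $s$, then $Z$ has total influence at most $1/(1-\alpha)$.
\end{Lemma}

\runin{Divergences.}
Let $H^2(Q,P)=\sum_x(\sqrt{Q(x)}-\sqrt{P(x)})^2$. We use the following standard facts: $H$ is a metric, $H^2\le\KL$, both divergences are jointly convex and obey data processing, $\KL$ obeys the chain rule, and $\E_Q[g]\le\KL(Q\|P)+\log\E_P[e^g]$. Also, applying a kernel whose rows are pairwise within total variation distance $\rho$ multiplies $\KL$ by at most $\rho$ \cite{CIR93}, and $\rho$ is submultiplicative under composition. Finally, we need Jayram's chain rule for Hellinger distance. Appendix~\ref{sec:missing} proves it with the constant below.

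\begin{Lemma}[cf.\ \cite{Jayram09}]\label{lem:chain}
For laws $Q\ll P$ of a sequence $(Y_1,\dots,Y_r)$,
\[
\textstyle H^2(Q,P)\le 9\,\E_Q\big[\sum_{i}H^2\big(Q(Y_i\mid Y_{<i}),P(Y_i\mid Y_{<i})\big)\big].
\]
\end{Lemma}

\section{Concentration of Subsample Averages}\label{sec:framework}

A \emph{$p$-subsample} is a set $S\subseteq[n]$ that contains each index independently with probability $p$, independently of the traces. We write $P_S$ for the marginal of a law $P$ on $S$. The following property is all that the proof of Theorem~\ref{thm:main} uses about the correlations.

\begin{Definition}[Diffuse law]
Let $D\ge1$. A law $P$ on sequences of length $n$ is \emph{$D$-diffuse} if, for all $p\in(0,1]$ and all $Q\ll P$, a $p$-subsample $S$ satisfies
\[
\E_S[H^2(Q_S,P_S)]\le Dp\cdot\KL(Q\|P).
\]
\end{Definition}

\begin{Theorem}\label{thm:diffuse}
The three models of Definition~\ref{def:models} are $D$-diffuse with $D=36\tau$, $D=288\kappa^2$, and $D=d$, respectively.
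\end{Theorem}

We first show what the property gives, and then prove the theorem.

\begin{Lemma}\label{lem:conc}
Let $X$ have a $D$-diffuse law $P$, and let $\ell>0$. Each of the following holds with probability at least $1-2e^{-\ell}$.
\begin{enumerate}
\item \emph{Subsample averages:} For arbitrary functions $f_S$ with values in $[0,1]$, the average $U=\E_S[f_S(X_S)]$ over a $p$-subsample satisfies $|\sqrt U-\sqrt{\E U}|\le\sqrt{Dp\ell}$.
\item \emph{Sums:} For functions $f_t$ with values in $[0,1]$, the sum $F=\sum_tf_t(X_t)$ satisfies $|\sqrt F-\sqrt{\E F}|\le\sqrt{D\ell}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal E$ be the event that $\sqrt U-\sqrt{\E U}$ exceeds $\sqrt{Dp\ell}$, or the event that it is below $-\sqrt{Dp\ell}$. If $P(\mathcal E)>0$, let $Q=P(\cdot\mid\mathcal E)$, so that $\KL(Q\|P)=\log(1/P(\mathcal E))$. The triangle inequality in $L^2$, with weight $\pr[S]f_S(x)$ on the pair $(S,x)$, gives
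\[
\sqrt{Dp\ell}<\Big|\sqrt{\E_QU}-\sqrt{\E_PU}\Big|\le\sqrt{\E_S[H^2(Q_S,P_S)]}\le\sqrt{Dp\log(1/P(\mathcal E))}.
\]
Hence $P(\mathcal E)<e^{-\ell}$, which proves Part 1. For Part 2, take $f_{\{t\}}=f_t$, and $f_S=0$ for $|S|\ne1$. Then $U=p(1-p)^{n-1}F$. Apply Part 1 and let $p\to0$.
\end{proof}

For $\eps\in(0,1]$, the conclusion of Part 2 implies
\begin{equation}\label{eq:mult}
F\le(1+\eps)\E F+2D\ell/\eps\qquad\text{and}\qquad \E F\le(1+\eps)F+2D\ell/\eps .
\end{equation}

In the proof of Theorem~\ref{thm:diffuse} we work with the hidden variables. Any law $Q$ for $X=g(Z)$ lifts to a law for $Z$ with the same relative entropy, by reweighting $Z$ with the density $(Q/P)(g(Z))$. If $X_S$ is a function of $Z_T$, data processing bounds the Hellinger distance for $X_S$ by that for $Z_T$. So for the rest of this section, $P$ and $Q$ are laws of $Z$. Set
\[
K_u=\E_Q\big[\KL\big(Q(Z_u\mid Z_{<u})\,\|\,P(Z_u\mid Z_{<u})\big)\big],\qquad\text{so that}\qquad \textstyle\sum_uK_u=\KL(Q\|P).
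\]

\subsection{Latent Factors}

Here $P$ is a product law, so the chain rule and convexity give $\KL(Q_T\|P_T)\le\sum_{u\in T}K_u$ for every $T$. The set $T=\bigcup_{t\in S}T_t$ contains any given $u$ with probability at most $dp$. Therefore $\E_S[H^2(Q_T,P_T)]\le dp\cdot\KL(Q\|P)$. \qed

\subsection{Markov Chains}

Add a constant state $Z_0$. For $0\le s<t$, we claim that
\begin{equation}\label{eq:markov}
\E_Q\big[H^2\big(Q(Z_t\mid Z_{\le s}),P(Z_t\mid Z_s)\big)\big]\le G_t:=2\sum_{i\ge0}2^{-i}\sum_{t-(i+1)\tau<u\le t-i\tau}K_u,
\end{equation}
where $K_u=0$ for $u\le0$.

Given $Z_{\le s}$ and $u\in[s,t]$, let $R_u$ be the law of $Z_t$ when the path follows $Q$ up to time $u$ and the kernels of $P$ afterwards. The two laws in \eqref{eq:markov} are $R_t$ and $R_s$. Put $t_i=\max\{s,t-i\tau\}$, and consider any $i$ with $t_i>s$. The processes defining $R_{t_i}$ and $R_{t_{i+1}}$ differ only in the steps in $(t_{i+1},t_i]$. After time $t_i$, both apply the same $i\tau$ steps of $P$. The chain rule and the contraction of $\KL$ give
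\[
\E_Q[H^2(R_{t_i},R_{t_{i+1}})]\le\E_Q[\KL(R_{t_i}\|R_{t_{i+1}})]\le4^{-i}\sum_{t_{i+1}<u\le t_i}K_u .
\]
By the triangle inequality and Cauchy--Schwarz, $H^2(R_t,R_s)\le2\sum_i2^iH^2(R_{t_i},R_{t_{i+1}})$. This proves \eqref{eq:markov}.

Now fix $S$ and apply Lemma~\ref{lem:chain} to $Z_S$ in time order. Let $s$ be the predecessor of $t\in S$ in $S\cup\{0\}$. Given $Z_{S\cap[s]}$, the law of $Z_t$ under $P$ is $P(Z_t\mid Z_s)$. Its law under $Q$ is a mixture of the laws $Q(Z_t\mid Z_{\le s})$. Convexity and \eqref{eq:markov} thus give $H^2(Q_S,P_S)\le9\sum_{t\in S}G_t$. For each $i$, a given $K_u$ occurs in at most $\tau$ of the sums $G_t$, so $\sum_tG_t\le4\tau\KL(Q\|P)$. Averaging over $S$ gives $D=36\tau$. \qed

\subsection{Random Fields}

We first treat single coordinates.

\begin{Lemma}\label{lem:single}
If $P$ has total influence at most $\kappa$, then $\sum_tH^2(Q_t,P_t)\le16\kappa^2\KL(Q\|P)$ for all $Q\ll P$.
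\end{Lemma}

\begin{proof}
\emph{Step 1: a variance bound.} Fix a pinning. Consider tuples $f=(f_t)$ of mean-zero functions of the free coordinates, with inner product $\langle f,g\rangle=\sum_t\E[f_tg_t]$. Define $(Mf)_u=\E[\sum_tf_t\mid Z_u]$. Since $\langle Mf,g\rangle=\E[(\sum_tf_t)(\sum_tg_t)]$, the operator $M$ is self-adjoint. Let $\mathrm{osc}(f)$ be the largest oscillation of any $f_t$ on the support of $Z_t$. This is a norm on mean-zero tuples, and the influence bound gives $\mathrm{osc}(Mf)\le\kappa\,\mathrm{osc}(f)$. So every eigenvalue of $M$ has absolute value at most $\kappa$. Consequently, for arbitrary $f_t$, with sums over the free coordinates,
\begin{equation}\label{eq:spectral}
\textstyle\sum_u\Var\big(\E[\sum_tf_t\mid Z_u]\big)\le\kappa^2\sum_t\E[f_t^2].
\end{equation}

\emph{Step 2: a random-order supermartingale.} Let each $f_t$ take values in $[-1,1]$, and let $F=\sum_tf_t(Z_t)$. Under $P$, reveal the coordinates in a uniformly random order. Let $\xi_i$ be the $i$th increment of the Doob martingale of $F$, and let $\phi_i=f_u(Z_u)^2$ for the $i$th revealed coordinate $u$. The influence bound gives $|\xi_i|\le2\kappa$. Since $u$ is uniform among the free coordinates, \eqref{eq:spectral} gives $\E_i[\xi_i^2]\le\kappa^2\E_i[\phi_i]$, where $\E_i$ conditions on the first $i-1$ steps.

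We compensate by the realized $\phi_i$, as in the tangent-sequence bound of \cite{FSW26}. Let $s=1/(8\kappa^2)$. Using $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E_i[e^{s\xi_i-s\phi_i/2}]\le1+\big(-s/2+2s^2\kappa^2+s^2/2\big)\E_i[\phi_i]\le1 .
\]
Hence $\E_P\exp\big(s(F-\E_PF)-\frac s2\sum_tf_t^2\big)\le1$, and so
\[
\textstyle s\sum_t\big(\E_Qf_t-\E_Pf_t-\frac12\E_Qf_t^2\big)\le\KL(Q\|P).
\]

\emph{Step 3: the test functions.} Take $f_t=(Q_t-P_t)/(Q_t+P_t)$, and let $\Lambda_t=\sum_z(Q_t(z)-P_t(z))^2/(Q_t(z)+P_t(z))$. Then $\E_Qf_t-\E_Pf_t=\Lambda_t$, while $\E_Qf_t^2\le\Lambda_t$ and $H^2(Q_t,P_t)\le\Lambda_t$. Thus $\sum_tH^2(Q_t,P_t)\le(2/s)\KL(Q\|P)$.
\end{proof}

To finish the proof of Theorem~\ref{thm:diffuse}, condition on $|S|=r$. Suppose first that $r\le n/2$, and apply Lemma~\ref{lem:chain} to $Z_S$ in a uniformly random order. At each step, the next coordinate is uniform among at least $n/2$ free ones. Apply Lemma~\ref{lem:single} to the two pinned laws. By the chain rule, their expected relative entropy under $Q$ is at most $\KL(Q\|P)$. Hence
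\[
\E\big[H^2(Q_S,P_S)\bigm||S|=r\big]\le9r\cdot\frac2n\cdot16\kappa^2\KL(Q\|P)=288\kappa^2\,\frac rn\,\KL(Q\|P).
\]
For $r>n/2$ the same bound follows from $H^2(Q_S,P_S)\le\KL(Q\|P)$. Averaging over $r$ gives $D=288\kappa^2$. \qed

\section{Applications to Resource Allocation}\label{sec:alloc}

We now prove Theorem~\ref{thm:main}. We will need a version of the standard fact that a packing LP survives subsampling (cf.\ \cite{KRTV18,FSW26}). Its proof is in Appendix~\ref{sec:missing}.

\begin{Lemma}\label{lem:rescale}
There is an absolute constant $C_1\ge1$ with the following property. Let $Z$ have total influence at most $3/2$, and suppose that $S=\{t:Z_t=1\}$ contains each $t$ with probability $p$. If $\eps\in(0,1/2)$ and $p\beta\ge C_1\eps^{-2}\log(m/\eps)$, then every fixed list $Y$ of requests satisfies $\E[\LP(Y_S,p\beta)]\ge(1-2\eps)p\,\LP(Y,\beta)$.
\end{Lemma}

We may assume that $\delta\le\eps\le1/100$. We also assume $n>B$, since otherwise all prices can be zero. The algorithm uses the parameters
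\[
\ell=10\log\frac m{\eps\delta},\qquad p=\frac{C_1\ell}{\eps^2B},\qquad \eta=\frac{\ell}{\eps B},\qquad k=\Big\lfloor\frac{\eps^2B}{\ell}\Big\rfloor .
\]

\begin{algorithm}[H]
\caption{\textsc{Pricing by a Subsampled Plan}}\label{alg:main}
\textbf{Plan.} For each $S\subseteq[n]$, let $x^S$ be an optimal solution of $\LP(\tX_S,(1-4\eps)pB)$, chosen as a function of $(S,\tX_S)$. For a $p$-subsample $S$, set $c_t=\E_S[a(x^S_t)\mid t\in S]$.\\
\textbf{Scale.} Let $\hat w$ be the $2k$-th largest of the values $w(\tX_t)$. Let $\hV$ be the value of $\LP(\tX,B)$ after every value $v$ is replaced by $\min\{v,\hat w\}$. Set $\lambda_0=\eps\hV/(mB)$ and $q_0=0\in\mathbb{R}^m$.\\
\For{$t=1,\dots,n$}{
If more than $(1-\eps)B-1$ units of some resource have been used, stop, and choose the null option from now on.\\
Post the prices $\lambda_{t,j}=\lambda_0\exp(\eta q_{t-1,j})$.\\
Choose $(v_t,a_t)\in X_t$ maximizing $v-\langle\lambda_t,a\rangle$, taking the null option if the maximum is zero.\\
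Set $q_t=\max\{0,\ q_{t-1}+a_t-c_t\}$ coordinatewise.
}
\end{algorithm}

\medskip
The algorithm never uses more than $(1-\eps)B$ of a resource. The plan satisfies $c_t\in[0,1]^m$ and $\sum_tc_{t,j}\le(1-4\eps)B$.\footnote{The average over $S$ can be estimated by sampling. Polynomially many LP solves give every $c_{t,j}$ within $1/n$ with probability $1-\delta$. This changes any interval sum by at most $1$ and affects only the constants below.}

\begin{Theorem}\label{thm:alloc}
There is an absolute constant $C$ such that, if both traces are $D$-diffuse and $B\ge CD\ell^3/\eps^5$, then Algorithm~\ref{alg:main} has $\alg\ge(1-109\eps)\opt$ with probability at least $1-\delta$.
\end{Theorem}

Together with Theorem~\ref{thm:diffuse}, this gives Theorem~\ref{thm:main} after rescaling $\eps$. For large $C$, the budget assumption ensures
\begin{equation}\label{eq:params}
p\le1\le pB,\qquad 4DpB\ell/\eps\le k,\qquad 2D\ell/\eps\le\eps k,\qquad \eta k\le\eps,\qquad 100k\le\eps B .
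\end{equation}
In particular, $D\ell\le k/100$.

\subsection{Proof of Theorem~\ref{thm:alloc}}

\noindent\textbf{Heavy and light requests.}
For $r\in\{k,4k,16k\}$, let $\theta(r)$ be the largest number with $\sum_t\pr[w(X_t)\ge\theta(r)]\ge r$. Then $\sum_t\pr[w(X_t)>\theta(r)]<r$. Put $\theta=\theta(4k)$. A request $\gamma$ is \emph{heavy} if $w(\gamma)>\theta$, and \emph{light} otherwise. Let $\heavy$ be the sum of $w(X_t)$ over the heavy online requests. Let $\light(Y)$ be the LP optimum with budget $B$ on the light requests of a trace $Y$. Clearly $\opt\le\heavy+\light(X)$.

A \emph{policy} assigns a fractional decision to each pair $(t,\gamma)$. Let $V$ be the largest expected value of a policy that gives heavy requests the null option and uses at most $B$ of each resource in expectation. The numbers $\theta(r)$ and $V$ depend only on the marginals, and the algorithm does not use them.

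The proof rests on three lemmas. The first is deterministic. We say that fractional decisions $z=(z_t)$ \emph{follow the plan within} $\Delta\ge0$ if $\sum_{t\in I}(a_j(z_t)-c_{t,j})\le\Delta$ for every interval $I\subseteq[n]$ and every resource $j$.

\begin{Lemma}[Tracking]\label{lem:track}
Suppose that Algorithm~\ref{alg:main} does not stop early, and that fractional decisions $z$ for the online trace follow the plan within $\Delta$. Then
\[
\textstyle\alg\ge\sum_tv(z_t)-(4\eta+2\eta\Delta)\alg-m\lambda_0(2B+\Delta).
\]
\end{Lemma}

The other two hold on an event $\good$, defined in Section~\ref{sec:good}, that has probability at least $1-\delta$.

\begin{Lemma}[Scales]\label{lem:scale}
On $\good$, each trace $Y\in\{X,\tX\}$ has fewer than $8k$ heavy requests and satisfies
\begin{equation}\label{eq:light}
(1-3\eps)V-\eps\theta k\le\light(Y)\le(1+\eps)V+\eps\theta k .
\end{equation}
Moreover, $\theta k\le\opt/2$, $\ V\le1.1\,\opt$, $\ \hV\le20\,\opt$, and $\light(X)\le2\hV$.
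\end{Lemma}

\begin{Lemma}[Comparator]\label{lem:comp}
On $\good$, there are fractional decisions $z$ for the online trace that follow the plan within $13k$ and have value at least $\heavy+(1-14\eps)V-2\eps\theta k$.
\end{Lemma}

\runin{The algorithm does not stop early.}
Assume $\good$. Fix a resource $j$ and a time $T$ through which the algorithm has run. Let $s\le T$ be the last time with $q_{s,j}\le\eps B$. Then $q_{T,j}\le\eps B+1+\sum_{t=s+2}^Ta_{t,j}$, and at the times in this sum the price of $j$ is at least $\lambda_0e^\ell$.

Heavy requests contribute at most $8k$ to the sum. Each light request pays at most the value it receives. These values total at most $\light(X)\le2\hV$, because the allocation is feasible. So if $\hV>0$, light requests contribute at most $2\hV/(\lambda_0e^\ell)=2mB/(\eps e^\ell)\le\eps B/2$. If $\hV=0$, then $\light(X)=0$, so light requests have no option of positive value and contribute nothing.

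By \eqref{eq:params}, $q_{T,j}\le2\eps B$. The consumption of $j$ through time $T$ is at most $\sum_{t\le T}c_{t,j}+q_{T,j}\le(1-2\eps)B$. Hence the stopping rule is never triggered.

\runin{Putting everything together.}
Apply Lemma~\ref{lem:track} to the decisions of Lemma~\ref{lem:comp}, with $\Delta=13k$. We have $(4\eta+2\eta\Delta)\alg\le30\eps\,\opt$ and $m\lambda_0(2B+\Delta)\le3\eps\hV\le60\eps\,\opt$. Also, $14\eps V+2\eps\theta k\le17\eps\,\opt$. So on $\good$,
\begin{equation}\label{eq:final}
\alg\ge\heavy+V-107\eps\,\opt .
\end{equation}
By Lemma~\ref{lem:scale}, $\opt\le\heavy+\light(X)\le\heavy+V+2\eps\,\opt$. The theorem follows. \qed

\subsection{Following the Plan: Proof of Lemma~\ref{lem:track}}

Fix a resource and drop its index. Write $a^*_t$ for the consumption of $z_t$, let $R=\sum_t\lambda_ta_t$ be the revenue from this resource, and set $\lambda_{n+1}=\lambda_0e^{\eta q_n}$. Note that $\lambda_1=\lambda_0$.

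We first bound the price of the plan. The number $y=q_{t-1}+a_t-c_t$ is at least $-c_t$, so $e^{\eta\max\{0,y\}}\le e^{\eta y}+\eta c_t$. Using $e^x\le1+x+x^2$ for $|x|\le1$ and $(a_t-c_t)^2\le a_t+c_t$, we get
\[
\lambda_{t+1}-\lambda_t\le\eta\lambda_t\big((1+\eta)a_t-(1-\eta)c_t\big)+\eta\lambda_0c_t .
\]
The left sides sum to $\lambda_{n+1}-\lambda_0\ge0$. Since $\eta\le1/2$ and $\sum_tc_t\le B$, it follows that
\[
\textstyle\sum_t\lambda_tc_t\le(1+4\eta)R+2\lambda_0B .
\]

Next we compare $z$ with the plan. Let $q^*_0=0$ and $q^*_t=\max\{0,q^*_{t-1}+a^*_t-c_t\}$. Then $q_t^*$ is the largest excess of $z$ on a possibly empty interval ending at $t$, so $q^*_t\in[0,\Delta]$. Summation by parts gives
\begin{align*}
\sum_t\lambda_t(a^*_t-c_t)&\le\sum_t\lambda_t(q^*_t-q^*_{t-1})=\lambda_{n+1}q^*_n+\sum_tq^*_t(\lambda_t-\lambda_{t+1})\\
&\le\Delta\Big(\lambda_{n+1}+\sum_t(\lambda_t-\lambda_{t+1})^+\Big)=\Delta\Big(\lambda_0+\sum_t(\lambda_{t+1}-\lambda_t)^+\Big)\le\Delta(\lambda_0+2\eta R).
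\end{align*}
The last step uses $\lambda_{t+1}\le\lambda_te^{\eta a_t}\le\lambda_t(1+2\eta a_t)$.

Add the two bounds and sum over the resources. With $\mathcal R=\sum_t\langle\lambda_t,a_t\rangle$, this gives
\[
\textstyle\sum_t\langle\lambda_t,a(z_t)\rangle\le(1+4\eta+2\eta\Delta)\mathcal R+m\lambda_0(2B+\Delta).
\]
Each chosen option maximizes utility. Hence $\alg-\mathcal R\ge\sum_t\big(v(z_t)-\langle\lambda_t,a(z_t)\rangle\big)$ and $\mathcal R\le\alg$. Combining the three inequalities proves the lemma. \qed

\subsection{The $\good$ Event: Proof of Lemma~\ref{lem:scale}}\label{sec:good}

We fix three kinds of objects. All of them depend only on the laws of the traces.

\begin{itemize}
\item Let $x^*$ be a policy attaining $V$. By LP duality there is $\pi\in\mathbb{R}^m_{\ge0}$ with $V=B\|\pi\|_1+\sum_t\E[u(X_t)]$. Here $u(\gamma)=\max_{(v,a)\in\gamma}(v-\langle\pi,a\rangle)\in[0,\theta]$ for light $\gamma$, and $u(\gamma)=0$ for heavy $\gamma$.
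\item Define the policy $y_t(\gamma)=\E[x^S_t\mid t\in S,\ \tX_t=\gamma]$, where the expectation is over both $S$ and $\tX$. Since $S$ is independent of $\tX$, and $X_t$ has the law of $\tX_t$,
\[
\E[a(y_t(X_t))]=\E[c_t]=:\bar c_t .
\]
\item For each $j$, split $[n]$ greedily into maximal consecutive \emph{cells} on which $\sum_t\bar c_{t,j}\le k$. Every cell but the last has sum above $k-1$, so there are at most $B/(k-1)+1\le4\ell/\eps^2$ cells. A \emph{$j$-block} is a union of consecutive cells.
\end{itemize}

For an interval $I$, write $c_j(I)=\sum_{t\in I}c_{t,j}$ and $L_j(I)=\sum_{t\in I}a_j(y_t(X_t))$. These two quantities have the same mean. Moreover, $c_j(I)/B$ is a subsample average of $\tX$, with
\[
f_S=\frac1{pB}\sum_{t\in S\cap I}a_j(x^S_t)\in[0,1].
\]

\begin{Definition}
$\good$ is the event that the conclusion of Lemma~\ref{lem:conc} holds for each of the following statistics. Sums of values or utilities are first divided by $\theta$. If $\theta=0$, they vanish and are omitted.
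\begin{enumerate}
\item In both traces: the numbers of requests with $w>\theta(r)$ and with $w\ge\theta(r)$, for $r\in\{k,4k,16k\}$.
\item In both traces: the value of $x^*$, its $m$ consumptions, and the sum of the utilities $u$.
\item In the online trace: the value of $y$ on the light requests.
\item For every $j$ and every $j$-block $J$: the subsample average $c_j(J)/B$ and the sum $L_j(J)$.
\end{enumerate}
\end{Definition}

There are at most $50m\ell^2/\eps^4$ statistics, and each depends on only one trace. Since $\ell^2\le e^{\ell/2}$, a union bound shows that $\good$ fails with probability at most $100m\eps^{-4}e^{-\ell/2}\le100\eps\delta^5\le\delta$.

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Since $D\ell\le k/100$, on $\good$ each trace has
\begin{equation}\label{eq:counts}
\text{fewer than $2r$ requests with $w>\theta(r)$,\quad and at least $r/2$ requests with $w\ge\theta(r)$.}
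\end{equation}
In particular, there are fewer than $8k$ heavy requests, and $\theta\le\hat w\le\theta(k)$.

By \eqref{eq:mult} and \eqref{eq:params}, on the trace $Y$ the policy $x^*$ has value at least $(1-\eps)V-\eps\theta k$ and uses at most $(1+2\eps)B$ of each resource. Scaling it by $1/(1+2\eps)$ gives the lower bound in \eqref{eq:light}. Weak duality gives the upper bound:
\[
\textstyle\light(Y)\le B\|\pi\|_1+\sum_tu(Y_t)\le(1+\eps)V+\eps\theta k .
\]

Any set of at most $B$ requests can all receive best options. So \eqref{eq:counts} gives $\opt\ge2k\theta$ and $\opt\ge k\theta(k)/2\ge k\hat w/2$. Since also $\opt\ge\light(X)$, inequality \eqref{eq:light} yields $V\le1.1\,\opt$. Therefore $\hV\le\light(\tX)+8k\hat w\le20\,\opt$.

Similarly, $\hV\ge2k\hat w\ge2k\theta$. Clipping at $\hat w\ge\theta$ does not affect light requests, so $\hV\ge\light(\tX)$. Now \eqref{eq:light} for $\tX$ gives $V\le1.1\hV$, and then \eqref{eq:light} for $X$ gives $\light(X)\le2\hV$.
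\end{proof}

\subsection{A Comparator Close to the Plan: Proof of Lemma~\ref{lem:comp}}

If $X_t$ is heavy, let $z_t$ be a best option. Otherwise, let $z_t$ follow $y_t(X_t)$ with probability $1-\eps$ and be null with probability $\eps$.

\runin{Consumption.}
On $\good$, every $j$-block $J$ satisfies
\[
\sqrt{L_j(J)}\le\sqrt{c_j(J)}+\sqrt{DpB\ell}+\sqrt{D\ell}\le\sqrt{c_j(J)}+2\sqrt{DpB\ell}.
\]
Since $(1-\eps)(x+x')^2\le x^2+x'^2/\eps$, this and \eqref{eq:params} give $(1-\eps)L_j(J)\le c_j(J)+k$. A single cell has $L_j\le(\sqrt k+\sqrt{D\ell})^2\le2k$. Any interval $I$ consists of a possibly empty $j$-block and parts of at most two cells. Heavy requests add at most $8k$. Hence
\[
\textstyle\sum_{t\in I}a_j(z_t)\le c_j(I)+k+4k+8k=c_j(I)+13k .
\]

\runin{Value.}
Let $W^S$ be the value that $x^S$ collects from light requests. By the definition of $y$, its expected value on light online requests is $\mu=\E[W^S]/p$.

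Fix a sample trace with fewer than $8k$ heavy requests, and let $h$ be the number of them in $S$. By Markov's inequality, $\pr[h>\eps pB]\le8k/(\eps B)\le\eps$. Suppose $h\le\eps pB$. Then the heavy part of $x^S$ leaves at least $(1-5\eps)pB$ of each budget. Since $x^S$ is optimal, $W^S$ is at least the LP optimum of the light requests in $S$ with that budget. These requests are selected independently of $h$. Lemma~\ref{lem:rescale} with $\beta=(1-5\eps)B$ therefore gives
\[
\E_S[W^S]\ge(1-\eps)(1-2\eps)(1-5\eps)\,p\,\light(\tX)\ge(1-8\eps)\,p\,\light(\tX).
\]
With probability at least $1-\delta\ge1-\eps$, the sample has fewer than $8k$ heavy requests and satisfies \eqref{eq:light}. As $W^S\ge0$ always, $\mu\ge(1-12\eps)V-\eps\theta k$.

On $\good$, the realized value of $y$ on light requests is at least $(1-\eps)\mu-\eps\theta k$, by \eqref{eq:mult}. Multiplying by $1-\eps$ and adding $\heavy$ proves the lemma. \qed

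\subsection{Competing with the Expected Optimum}

Rare large values can carry most of $\E[\opt]$, and they might occur mainly when $\good$ fails. For random fields we protect them with the $\eps B$ units that Algorithm~\ref{alg:main} leaves unused.

\begin{Theorem}\label{thm:expectation}
Suppose that the two traces are independent hidden random fields with total influence at most $\kappa$. If $B=\Omega(\kappa^2\eps^{-5}\log^3(m/\eps))$, there is an algorithm with $\E[\alg]\ge(1-\eps)\E[\opt]$.
\end{Theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with $\delta=\eps$. Let $\tilde w$ be the $8k$-th largest of the values $w(\tX_t)$. \emph{Upgrade} the first $\lfloor\eps B\rfloor$ online requests with $w>\tilde w$ to a best option, while the run continues as if its own choices had been made. The result is feasible, and its value $\alg'$ is at least $\alg$. Let $\heavy'\le\heavy$ be the value of the upgraded heavy requests. Then $\alg'\ge\heavy'$ always. Together with \eqref{eq:final}, this gives
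\[
\alg'\ge\heavy'+V\cdot\one[\good]-107\eps\,\opt .
\]

By \eqref{eq:counts}, $\theta(16k)\le\tilde w\le\theta$ with probability at least $1-\eps$. Fix such a sample, and condition on $X_t$ being a given heavy request. By \eqref{eq:shift}, the expected number of online requests with $w>\tilde w$ is at most $16k+\kappa\le17k$. By Markov's inequality, request $t$ fails to be upgraded with probability at most $17k/(\eps B)\le\eps$. Hence $\E[\heavy']\ge(1-2\eps)\E[\heavy]$.

Finally, $\E[\light(X)]\le V$, because averaging an optimal solution conditionally on each $X_t$ gives a policy. So $\E[\opt]\le\E[\heavy]+V$, and $\E[\alg']\ge(1-109\eps)\E[\opt]$. Rescale $\eps$.
\end{proof}

\section{Known Dependency Graphs}

When a dependency graph for both traces is given, we can split the instance into independent ones and apply the following result.

\begin{Lemma}[{\cite[Theorem 1.1 and Corollary 4.4]{FSW26}}]\label{lem:fsw}
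For independent requests with one independent sample each, and budget $B=\Omega(\eps^{-2}\log(m/\eps))$, there is an algorithm with $\E[\alg]\ge(1-\eps)\E[\LP(X,B)]$.
\end{Lemma}

The color classes of an arbitrary proper coloring may need very different shares of the budget. A random proper coloring makes equal shares sufficient.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $Z$ be a uniformly random proper coloring of the graph with $4D$ colors, independent of the traces. Run the algorithm of Lemma~\ref{lem:fsw} on each color class with budget $B/(4D)$. Given $Z$, each class is an independent instance with an independent sample.

Given the other colors, $Z_t$ is uniform on the colors missing from its neighbors, of which there are at least $3D$. Recoloring one neighbor removes at most one such color and adds at most one. It therefore moves this law by at most $1/(3D)$ in total variation. By Lemma~\ref{lem:dobrushin} with $\alpha=1/3$, the coloring has total influence at most $3/2$.

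By symmetry, each class $S$ contains each $t$ with probability $p=1/(4D)$. Lemma~\ref{lem:rescale}, applied to each realization of $X$, gives $\E[\LP(X_S,pB)]\ge(1-2\eps)p\,\E[\opt]$. Summing over the classes gives $\E[\alg]\ge(1-3\eps)\E[\opt]$. Rescale $\eps$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the algorithm may be randomized and knows the law of the trace, so an independent sample is of no further use. The first instance adapts the hypercube construction of \cite{AWY14,DJSW19}, with blocks of identical requests as in \cite{FSW26}.

\begin{Theorem}\label{thm:lb}
For all integers $m\ge2$ and $D\ge1$ and all sufficiently small $\eps$, there is an instance with $B=\Theta(D\eps^{-2}\log m)$ on which every algorithm has
\[
\pr[\alg<(1-\eps)\opt]\ge1/40\qquad\text{and}\qquad\E[\alg]<(1-\eps)\E[\opt].
\]
The instance lies in all three models with $\tau=\kappa=d=D$, and it has a dependency graph of maximum degree $D-1$.
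\end{Theorem}

\begin{proof}
Let $r=\lfloor\log_2m\rfloor$, $N=\lfloor1/(600\eps)\rfloor^2$, and $B=DrN$. Index $2^r$ of the resources by $\{0,1\}^r$. Every request has one non-null option. A request of type $(i,b)$ uses one unit of each resource whose $i$th bit is $b$.

Requests arrive in independent blocks of $D$ identical copies, which gives the stated correlation parameters. First, for each $i$, there are $\sqrt N$ blocks of type $(i,1)$ and value $2$. After all of these, for each $i$, there are $N$ blocks of type $(i,0)$ and value $4$, and $2N$ blocks of type $(i,1)$ whose values are $1$ or $3$ according to fair coins.

Measure masses and total values in units of $D$. Let $a_i$ and $b_i\le N$ be the accepted masses of types $(i,1)$ and $(i,0)$. Feasibility is equivalent to $\sum_i\max\{a_i,b_i\}\le rN$. Let $x_i\le\sqrt N$ be the accepted mass of value $2$. Let $g_i(x)$ be the best value of mass $N$ of type $(i,1)$ when exactly $x$ of it has value $2$. Since $(a_i-N)^++b_i\le\max\{a_i,b_i\}$, a feasible allocation has value at most
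\[
\textstyle\sum_i\big(g_i(x_i)+3(a_i-N)^++4b_i\big)\le\sum_ig_i(x_i)+4rN .
\]
The choice $a_i=b_i=N$ attains this bound. So $\opt=\sum_i\max_xg_i(x)+4rN\le7rN$, and the algorithm loses at least $\sum_i(\max_xg_i(x)-g_i(x_i))$.

Let $h_i$ count the blocks of type $(i,1)$ and value $3$. It is independent of the algorithm's $x_i$. The $i$th loss is $x_i$ if $h_i\ge N$, and it is $\sqrt N-x_i$ if $h_i\le N-\sqrt N$. By the central limit theorem, each of these events has probability at least $1/20$ for large $N$. So the $i$th loss is at least $\sqrt N/2$ with probability at least $1/20$.

Thus the expected loss is at least $r\sqrt N/40$. Also, with probability at least $1/40$, at least $r/40$ coordinates each lose at least $\sqrt N/2$. Both claims follow, since $r\sqrt N/80\ge\opt/(560\sqrt N)>\eps\,\opt$.
\end{proof}

The second instance is the classical example for dependent prophet inequalities \cite{HK83}. It explains why Theorem~\ref{thm:main} is stated for the realized optimum.

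\begin{Theorem}\label{thm:lb-markov}
For all $n$ and $B\ge1$, there is a Markov chain instance with $m=1$ and $\tau=1$ on which every algorithm has $\E[\alg]\le\frac{4B}{3n}\E[\opt]$.
\end{Theorem}

\begin{proof}
The chain is alive at time $0$, survives each step with probability $1/4$, and stays dead once it dies. Its two rows are at total variation distance $1/4$. If the chain is alive at time $t$, request $t$ offers value $4^t$ for one unit. Otherwise it has only the null option.

Let $\sigma_t$ be the probability that request $t$ is accepted, given that the chain is alive at time $t$. Feasibility on the trace that never dies gives $\sum_t\sigma_t\le B$. So $\E[\alg]=\sum_t\sigma_t\le B$. Accepting the last live request gives $\E[\opt]\ge3n/4$.
\end{proof}

\appendix
\section{Missing Proofs}\label{sec:missing}

\subsection{Proof of Lemma~\ref{lem:dobrushin}}

Fix a pinning, a free coordinate $u$, and two of its values. Among all couplings of the two conditional laws, choose one minimizing $\sum_td_t$, where $d_t$ is the probability of disagreement at $t$. For a free $t\ne u$, resample coordinate $t$ in both copies using an optimal coupling of the kernels $\nu_t$. This preserves both laws and changes no $d_s$ with $s\ne t$. By minimality, $d_t\le\sum_{s\ne t}A_{ts}d_s$. Pinned coordinates have $d_t=0$, and $d_u\le1$. Summing gives $\sum_td_t\le1+\alpha\sum_td_t$. Each $d_t$ bounds the corresponding total variation distance. \qed

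\subsection{Proof of Lemma~\ref{lem:chain}}

Take all expectations under $Q$. Let $h_i$ be the $i$th conditional squared Hellinger distance, and let $\rho_i=\sqrt{P(Y_i\mid Y_{<i})/Q(Y_i\mid Y_{<i})}$. Then
\[
\E[\rho_i\mid Y_{<i}]=1-h_i/2,\qquad \E[(\rho_i-1)^2\mid Y_{<i}]\le h_i,\qquad \textstyle H^2(Q,P)=2-2\,\E[\prod_i\rho_i].
\]
The function $\varphi(z)=3-4/(1+z)$ satisfies $\varphi(1)=1$ and $\varphi(z)\le z$ for $z\ge0$. For $z,\rho\ge0$,
\[
\varphi(z\rho)-\varphi(z)=\frac{4z}{(1+z)^2}(\rho-1)-\frac{4z^2}{(1+z)^2(1+z\rho)}(\rho-1)^2 .
\]
The two fractions lie in $[0,1]$ and $[0,4]$, respectively. So multiplying the partial product by $\rho_i$ lowers $\varphi$ by at most $9h_i/2$ in conditional expectation. Hence $\E[\prod_i\rho_i]\ge\E[\varphi(\prod_i\rho_i)]\ge1-\frac92\E[\sum_ih_i]$. \qed

\subsection{Proof of Lemma~\ref{lem:rescale}}

Let $x$ be optimal for $\LP(Y,\beta)$, and let $F_j=\sum_{s\in S}a_j(x_s)$. Use $x/(1+\eps)$ on $S$ if $F_j\le(1+\eps)p\beta$ for all $j$, and use null options otherwise. This solution is feasible for budget $p\beta$.

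Condition on $t\in S$. By \eqref{eq:shift}, $\E[F_j]\le p\beta+3/2$. The conditional law of $Z$ has total influence at most $3/2$, so it is $648$-diffuse by Theorem~\ref{thm:diffuse}. By Lemma~\ref{lem:conc} and a union bound, with conditional probability at least $1-\eps$, every $j$ satisfies
\[
\sqrt{F_j}\le\sqrt{p\beta+3/2}+\sqrt{648\log(2m/\eps)}\le\sqrt{(1+\eps)p\beta},
\]
where the last inequality holds for large $C_1$. So request $t$ contributes at least $p\,\frac{1-\eps}{1+\eps}\,v(x_t)\ge(1-2\eps)p\,v(x_t)$ in expectation. Sum over $t$. \qed

{\small
\begin{thebibliography}{BKMSW23}

\bibitem[AWY14]{AWY14} S. Agrawal, Z. Wang, and Y. Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research}, 2014.

\bibitem[ALO20]{ALO20} N. Anari, K. Liu, and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.

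\bibitem[BKMSW23]{BKMSW23} S. Balseiro, R. Kumar, V. Mirrokni, B. Sivan, and D. Wang. Robust budget pacing with a single sample. \emph{ICML}, 2023.

\bibitem[BLM23]{BLM23} S. Balseiro, H. Lu, and V. Mirrokni. The best of many worlds: Dual mirror descent for online allocation problems. \emph{Operations Research}, 2023.

\bibitem[BLMSX26]{BLMSX26} M. Braverman, J. Liu, J. Mao, J. Schneider, and E. Xue. Optimally pacing budget spending and learning. arXiv:2610.11074.

\bibitem[CO21]{CO21} Y. Cai and A. Oikonomou. On simple mechanisms for dependent items. \emph{EC}, 2021.

\bibitem[CIR+93]{CIR93} J. Cohen, Y. Iwasa, G. Rautu, M. B. Ruskai, E. Seneta, and G. Zbaganu. Relative entropy under mappings by stochastic matrices. \emph{Linear Algebra and its Applications}, 1993.

\bibitem[DJSW19]{DJSW19} N. Devanur, K. Jain, B. Sivan, and C. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. \emph{Journal of the ACM}, 2019.

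\bibitem[Dob70]{Dobrushin70} R. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory of Probability and its Applications}, 1970.

\bibitem[Ent26]{Ent26} Entropy tensorisation from random restrictions: One influence criterion for colourings and mutual choices. arXiv:2612.48223.

\bibitem[FSW26]{FSW26} M. Faw, S. Singla, and Y. Wang. Online allocation using few samples. arXiv:2609.17343.

\bibitem[FJW26]{FJW26} Y. Feng, J. Jiang, and Y. Wang. Non-stationary online resource allocation: Learning from a single sample. arXiv:2602.18114.

\bibitem[GGPS25]{GGPS25} Z. Gao, E. Gergatsouli, K. Patton, and S. Singla. Online combinatorial optimization with graphical dependencies. arXiv:2507.16031.

\bibitem[GLSS15]{GLSS15} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures \& Algorithms}, 2015.

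\bibitem[GSW25]{GSW25} R. Ghuge, S. Singla, and Y. Wang. Single-sample and robust online resource allocation. \emph{STOC}, 2025.

\bibitem[HK83]{HK83} T. Hill and R. Kertz. Stop rule inequalities for uniformly bounded sequences of random variables. \emph{Transactions of the AMS}, 1983.

\bibitem[ISW20]{ISW20} N. Immorlica, S. Singla, and B. Waggoner. Prophet inequalities with linear correlations and augmentations. \emph{EC}, 2020.

\bibitem[Jay09]{Jayram09} T. S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. \emph{APPROX-RANDOM}, 2009.

\bibitem[Jia23]{Jiang23} J. Jiang. Constant approximation for network revenue management with Markovian-correlated customer arrivals. arXiv:2305.05829.

\bibitem[KKS22]{KKS22} T. Kaufman, R. Kyng, and F. Sold\`a. Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. \emph{SODA}, 2022.

\bibitem[KRTV18]{KRTV18} T. Kesselheim, K. Radke, A. T\"onnis, and B. V\"ocking. Primal beats dual on online packing LPs in the random-order model. \emph{SIAM Journal on Computing}, 2018.

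\bibitem[LRT24]{LRT24} W. Li, P. Rusmevichientong, and H. Topaloglu. Revenue management with calendar-aware and dependent demands: Asymptotically tight fluid approximations. arXiv:2409.02637.

\bibitem[LPS24]{LPS24} V. Livanos, K. Patton, and S. Singla. Improved mechanisms and prophet inequalities for graphical dependencies. \emph{EC}, 2024.

\bibitem[Mar96]{Marton96} K. Marton. Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration. \emph{Annals of Probability}, 1996.

\bibitem[Nee10]{Neely10} M. Neely. \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem[Sam00]{Samson00} P.-M. Samson. Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. \emph{Annals of Probability}, 2000.

\bibitem[SBW24]{SBW24} J. Soloff, R. F. Barber, and R. Willett. Bagging provides assumption-free stability. \emph{JMLR}, 2024.

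\bibitem[SCMGK25]{SCMGK25} F. E. Stradi, M. Castiglioni, A. Marchesi, N. Gatti, and C. Kroer. No-regret learning under adversarial resource constraints: A spending plan is all you need! arXiv:2506.13244.

\bibitem[Uni26]{Dob26} Uniform convergence and optimal agnostic learning under Dobrushin dependence. arXiv:2612.24970.

\bibitem[XSGYJ26]{XSGYJ26} H. Xu, O. Shen, P. Glynn, Y. Ye, and P. Jaillet. A single-sample polylogarithmic regret bound for nonstationary online linear programming. arXiv:2603.14673.

\end{thebibliography}
}

\end{document}
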